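\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bfseries Sharp transition density estimates for symmetric L\'evy processes with exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the transition density of a symmetric pure jump L\'evy process in $\rn$ with exponential moments is comparable with its saddle point approximation for $t\geq t_0$ and all $x$, with relative error $O(1/t)$. Besides boundedness of the density we need only a fourth moment condition involving an iterated logarithm. It holds whenever the jumps are bounded, and the iterated logarithm is optimal. The approximation is exact as $|x|\to\infty$ if, and only if, the jumps outside each hyperplane satisfy a non-lattice condition.
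\end{abstract}

\section{Introduction}

If the jumps of a L\'evy process are bounded or have very light tails, a distant point is typically reached by many jumps rather than by one. Two-sided estimates of the transition density $p_t(x)$ in this situation are due to Chen, Kim and Kumagai \cite{CKK08,CKK11} for truncated and damped stable-like kernels, and to Sztonyk \cite{Sz} for more general L\'evy measures. At large distances their upper and lower bounds carry different constants in the exponent. Compound Poisson processes are treated on the exponential scale in \cite{GKPZ,HW}, and tail probabilities on the line in \cite{AS}. The accuracy of Daniels' saddle point approximation \cite{Da} far from the mean has been studied by Jensen \cite{Je} for special classes of summands, by Barndorff-Nielsen and Kl\"uppelberg \cite{BNK} for log-concave densities, and by Trojan \cite{Tr} for lattice walks of finite range.

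For a symmetric pure jump L\'evy process $X$ in $\rn$ with a density and all exponential moments, Knopova and Schilling \cite[Theorem 6]{KS} proved that
\begin{equation}\label{KS}
  p_t(x)\leq e^{-D_t^2(x)}p_t(0),\qquad
  D_t^2(x):=\sup_{\xi\in\rn}\big(\xi\cdot x-t\Lambda(\xi)\big),
\end{equation}
where $\Lambda(\xi)=\log\Ee e^{\xi\cdot X_1}$. The natural candidate for the true size of $p_t(x)$ is
\begin{equation}\label{g}
  g_t(x):=\frac{e^{-D_t^2(x)}}{\sqrt{\det\big(2\pi t\Lambda''(\xi)\big)}},
  \qquad\text{where}\quad t\nabla\Lambda(\xi)=x .
\end{equation}
The closest earlier result is that of Knopova and Kulik \cite{KK}. They show, for $n=1$ and without symmetry, that $p_t(x)\sim g_t(x)$ as $t+x\to\infty$, $t\geq t_0$, $x\geq0$. Their hypotheses include Hartman--Wintner and Cram\'er conditions and, for fixed $t$, the growth restriction $\log(\Lambda^{(4)}/\Lambda'')+\log\log\Lambda''=o(\xi)$.

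We ask how much of the class covered by \eqref{KS} satisfies $p_t\asymp g_t$. In Section~\ref{on} we first improve the factor $p_t(0)$ in \eqref{KS} without any further hypothesis. We then estimate the exponentially tilted densities under a moment condition which, for $n=1$, reads
\[
  \Lambda^{(4)}(\xi)=O\bigg(\frac{\Lambda''(\xi)^2}{\log\log\Lambda''(\xi)}\bigg),\qquad \xi\to\infty .
\]
Section~\ref{two} contains the main result, Theorem~\ref{main}. Under this condition, in every dimension,
\[
  p_t(x)\asymp g_t(x)\quad\text{and}\quad p_t(x)=g_t(x)\big(1+O(1/t)\big)
  \qquad\text{uniformly for } t\geq t_0,\ x\in\rn .
\]
If $O$ can be replaced by $o$ in the moment condition and the densities are bounded, then $t_0>0$ is arbitrary. This is the case for all processes with bounded jumps, however singular the L\'evy measure. The theorem also gives a necessary and sufficient condition for $p_t(x)\sim g_t(x)$ as $|x|\to\infty$. It always holds for $n=1$, but not for $n\geq2$.

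In Section~\ref{sharp} we show that $\log\log$ cannot be replaced by any function of slower growth. We also show that, without a moment condition, even the exponent in \eqref{KS} can be of the wrong order.

The reduction to a local limit theorem by tilting is classical \cite{Da}, and fourth moments control the central part of the Fourier integral as in \cite{KK}. The use of band-limited majorants and of level sets of the characteristic exponent comes from the theory of concentration functions \cite{Es,Ha}. The main new steps are the covering estimate in Proposition~\ref{cover} and the lower bound at times when the tilted law is not close to a Gaussian.

\bigskip\noindent
\textbf{Notation.}
The letters $c,C$ denote positive constants which may change from line to line and never depend on $x$ or $\xi$. We write $f\asymp g$ if $cf\leq g\leq Cf$, and $f\sim g$ if $f/g\to1$. The Lebesgue measure of $A$ is $|A|$. Hyperplanes pass through the origin.

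\section{Preliminary results}

Throughout, $\nu$ is a symmetric L\'evy measure on $\rn\setminus\{0\}$ and
\[
  \Ee e^{i\eta\cdot X_t}=e^{-t\psi(\eta)},\qquad \psi(\eta)=\int\big(1-\cos(\eta\cdot y)\big)\,\nu(dy).
\]
Our standing assumptions are
\begin{gather}
  \int_{|y|\geq1}e^{\xi\cdot y}\,\nu(dy)<\infty\quad\text{for all }\xi\in\rn,\tag{\bfseries A1}\label{A1}\\
  \tau:=\inf\big\{t>0: e^{-t\psi}\in L_1(\rn)\big\}<\infty.\tag{\bfseries A2}\label{A2}
\end{gather}
Being positive, $e^{-t\psi}$ is integrable exactly when $X_t$ has a bounded density; $p_t$ then denotes the continuous version. So \eqref{A2} only says that \eqref{KS} is not void for some $t$. By the Riemann--Lebesgue lemma $\psi(\eta)\to\infty$ as $|\eta|\to\infty$. The zeros of $\psi$ form a group, so $\psi>0$ off the origin and $\nu$ is not carried by a hyperplane.

For a L\'evy measure $m$ with finite fourth moments, not necessarily symmetric, put
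\begin{gather*}
  \psi_m(\eta)=\int\big(1-\cos(\eta\cdot y)\big)\,m(dy),\\
  q_m(\eta)=\int(\eta\cdot y)^2\,m(dy)=\eta\cdot\Sigma_m\eta,\qquad
  r_m(\eta)=\int(\eta\cdot y)^4\,m(dy).
\end{gather*}
Taylor's formula and the identity $1-\cos a=\frac12|1-e^{ia}|^2$ give
\begin{gather}
  \tfrac12q_m-\tfrac1{24}r_m\leq\psi_m\leq\tfrac12q_m,\label{taylor}\\
  \sqrt{\psi_m(\eta\pm\eta')}\leq\sqrt{\psi_m(\eta)}+\sqrt{\psi_m(\eta')}.\label{sub}
\end{gather}
If $e^{-\psi_m}\in L_1$, let $f_m$ be the continuous density of the centred law with characteristic function $\exp\int(e^{i\eta\cdot y}-1-i\eta\cdot y)\,m(dy)$, and set
\[
  \rho(m):=\sqrt{\det(2\pi\Sigma_m)}\,f_m(0).
\]
Note that $f_m\leq(2\pi)^{-n}\int e^{-\psi_m}\,d\eta$.

Let $\nu_\xi(dy)=e^{\xi\cdot y}\nu(dy)$. For $m=\nu_\xi$ we write $\psi_\xi,q_\xi,r_\xi,\Sigma_\xi$. In these quantities the weight $e^{\xi\cdot y}$ may be replaced by $\cosh(\xi\cdot y)$. Hence they are non-decreasing along each ray $s\mapsto s\xi$, $s\geq0$. Moreover, for $0\leq a\leq a'$,
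\begin{equation}\label{incr}
  \psi_{a'\xi}-\psi_{a\xi}=\psi_m\quad\text{with}\quad m=\big(\cosh(a'\xi\cdot y)-\cosh(a\xi\cdot y)\big)\,\nu,
\end{equation}
so that \eqref{taylor} and \eqref{sub} apply to this increment.

By \cite[Theorem 25.17]{Sa}, $\Ee e^{z\cdot X_t}=e^{t\Lambda(z)}$ for all $z\in\mathbb{C}^n$, where $\Lambda(z)=\int(\cosh(z\cdot y)-1)\,\nu(dy)$. Since $\Lambda''(\xi)=\Sigma_\xi\geq\Sigma_0>0$, the map $\nabla\Lambda$ is a diffeomorphism of $\rn$. Comparing Fourier transforms we find, whenever $e^{-t\psi}\in L_1$,
\begin{equation}\label{tilt}
  p_t(y)=e^{t\Lambda(\xi)-\xi\cdot y}\,f_{t\nu_\xi}\big(y-t\nabla\Lambda(\xi)\big),\qquad y,\xi\in\rn .
\end{equation}
As $\psi_\xi\geq\psi$, we have $f_{t\nu_\xi}\leq p_t(0)$, which is \eqref{KS}. Also,
\begin{equation}\label{ratio}
  p_t(x)/g_t(x)=\rho(t\nu_\xi)\qquad\text{if}\quad x=t\nabla\Lambda(\xi).
\end{equation}

\section{On-diagonal estimates for the tilted densities}\label{on}

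We begin with an improvement of \eqref{KS} that needs no new hypothesis. Let $\Sigma_\xi^R$ be the matrix $\Sigma_m$ for $m=\I_{\{|y|\leq R\}}\nu_\xi$.

\begin{proposition}\label{uncond}
For each $R>0$ there is a constant $C$ such that, for all $t>0$ for which $p_t$ is bounded and all $x=t\nabla\Lambda(\xi)$,
\[
  p_t(x)\leq e^{-D_t^2(x)}p_t(0)\,\min\bigg\{1,\ \frac{C(1+t)^{n/2}}{\sqrt{\det(I+t\Sigma_\xi^R)}}\bigg\}.
\]
\end{proposition}

\begin{proof}
Let $Z$ have characteristic function $e^{-t(\psi_\xi-\psi)}$. Then $f_{t\nu_\xi}(0)\leq(2\pi)^{-n}\int e^{-t\psi_\xi}\,d\eta=\Ee\,p_t(Z)$. Put $\ell=\sqrt{1+t}$. Testing the supremum in \eqref{KS} with $y/(\ell|y|)$ gives $p_t(y)\leq Cp_t(0)e^{-|y|/\ell}$.

Let $k$ be the convolution of $e^{-|y|}$ with a probability density whose Fourier transform vanishes for $|\eta|>1/R$. Then $k(y)\geq ce^{-|y|}$, and therefore
\[
  \Ee\,p_t(Z)\leq Cp_t(0)\,\Ee\,k(Z/\ell)\leq Cp_t(0)\,\ell^n\int_{|\eta|\leq1/(R\ell)}e^{-t(\psi_\xi(\eta)-\psi(\eta))}\,d\eta .
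\]
On this ball $t\psi(\eta)+|\eta|^2\leq C$ and $\psi_\xi(\eta)\geq\frac13\eta\cdot\Sigma^R_\xi\eta$. So the integrand is at most $C\exp(-\frac13\eta\cdot(I+t\Sigma_\xi^R)\eta)$. Integrate and use \eqref{tilt}.
\end{proof}

For fixed $t$ the new factor tends to $0$ as $|x|\to\infty$. To obtain the full determinant, and a lower bound, we assume for the rest of this section that
\begin{equation}\tag{\bfseries A3}\label{A3}
  \beta:=\lim_{R\to\infty}\sup\bigg\{\frac{r_\xi(u)\,\log\log q_\xi(u)}{q_\xi(u)^2}\;:\;\xi\in\rn,\ |u|=1,\ q_\xi(u)\geq R\bigg\}<\infty ,
\end{equation}
and we set
\[
  t_*:=\tau+128(n+2)\beta .
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\upshape i)] For each $\eps>0$ there is $C_\eps$ with $r_\xi(\eta)\leq\eps q_\xi(\eta)^2+C_\eps|\eta|^4$ for all $\xi,\eta$. In particular, $r_\xi\leq Kq_\xi^2$ with some $K\geq1$.
\item[\upshape ii)] If $q_\xi(\eta)\leq1/K$, then $\psi_\xi(\eta)\geq\frac13q_\xi(\eta)$. If $q_\xi(\eta)>1/K$, then $\psi_\xi(\eta)\geq c$.
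\item[\upshape iii)] For each $L>0$ there is $\delta>0$ such that $|\eta|\leq\delta$ and $\psi_\xi(\eta)\leq L$ imply $q_\xi(\eta)\leq4L$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $|u|=1$. By \eqref{A3} there is $R$ such that $r_\xi(u)\leq\eps q_\xi(u)^2$ whenever $q_\xi(u)\geq R$. Suppose that $q_\xi(u)<R$. If $q_{s\xi}(u)=R$ for some $s>1$, then $r_\xi(u)\leq r_{s\xi}(u)\leq\eps R^2$. Otherwise $q_{s\xi}(u)$ stays bounded, so $\xi\cdot y=0$ for $\nu$-almost all $y$ with $u\cdot y\neq0$, and $r_\xi(u)=r_0(u)$. The second claim follows from $q_\xi(\eta)\geq c|\eta|^2$.

ii) The first claim follows from \eqref{taylor}. For the second, if $q_0(\eta)>1/K$, then $\psi_\xi(\eta)\geq\psi(\eta)\geq c$. If not, $q_{s\xi}(\eta)=1/K$ for some $s\in[0,1]$, and $\psi_\xi(\eta)\geq\psi_{s\xi}(\eta)\geq1/(3K)$.

iii) Take $\eps=1/L$, and $\delta$ so small that $C_\eps\delta^4<8L$ and $q_0(\eta)\leq4L$ for $|\eta|\leq\delta$. If $q_\xi(\eta)>4L$, choose $s\in[0,1]$ with $q_{s\xi}(\eta)=4L$. Then $\psi_\xi(\eta)\geq\psi_{s\xi}(\eta)>2L-\frac1{24}(16L+8L)=L$.
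\end{proof}

Call a set \emph{$\xi$-small} if $q_\xi(\eta-\eta')\leq1/K$ for any two of its points. The next result is the core of the paper. As we move along the ray from $0$ to $\xi$, a small piece of a level set may break up. The idea is that doing so at the scale $2^j$ raises the exponent by a multiple of $\log j$, and this pays for the choice of $j$.

\begin{proposition}\label{cover}
For each $\gamma>t_*$ there is a constant $C$ such that, for all $\xi\in\rn$ and $L>0$, the set $S=\{\psi_\xi\leq L\}$ is a union of at most $Ce^{\gamma L}$ $\xi$-small sets.
\end{proposition}

\begin{proof}
It is enough to consider $L\geq e$. Choose $b>\beta$ and $t>\tau$ with $t+128(n+2)b<\gamma$. Put $C_1=2+2\cdot4^nK$. Fix an integer $j_0\geq3$ such that $\log j_0>8bC_1$ and
\begin{equation}\label{j0}
  r_\xi(u)\leq\frac{b\,q_\xi(u)^2}{\log\log q_\xi(u)}\qquad\text{whenever } \xi\in\rn,\ |u|=1,\ q_\xi(u)\geq2^{j_0}.
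\end{equation}
Now fix $\xi$. Within this proof a subscript $s\in[0,1]$ stands for $s\xi$, and $s$-small means $s\xi$-small. For $I=[a,a']\subset[0,1]$ we write $\Delta_I=\psi_{a'}-\psi_a$.

The eigenvalues $\lambda_1(s)\leq\dots\leq\lambda_n(s)$ of $\Sigma_s$ are continuous and non-decreasing in $s$. For $i\leq n$ and $j\in\mathbb{Z}$ with $\lambda_i(0)<2^j<\lambda_i(1)$, let $s_{ij}$ be the first $s$ with $\lambda_i(s)=2^j$. We call these finitely many points \emph{marks}. The \emph{rank} $j(s)$ of a mark $s$ is the least $j$ such that $s=s_{ij}$ for some $i$. At most $n$ marks have a given rank. A mark is \emph{low} if its rank is at most $j_0$, and \emph{high} otherwise. The number of low marks is bounded independently of $\xi$.

\medskip
\emph{Step 1. Let $J>j_0$ be an integer, and suppose that the interior of $I=[a,a']$ contains no mark of rank less than $J$. Then}
\begin{equation}\label{step1}
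  q_a(\zeta)\leq1,\quad \Delta_I(\zeta)\leq\frac{\log J}{16b}
  \qquad\Longrightarrow\qquad q_{a'}(\zeta)\leq Q:=C_1+4\Delta_I(\zeta).
\end{equation}

Let $s\in I$. Let $V$ be spanned by the eigenvectors of $\Sigma_s$ with eigenvalue at most $2^J$, and put $k=\dim V$. For $i\leq k$ we have $\lambda_i(s)\leq2\lambda_i(a)$. Indeed, otherwise $\lambda_i(a)<2^j<\lambda_i(s)\leq2^J$ for some $j$, and $s_{ij}$ would be a forbidden mark.

Restrict the quadratic forms $\Sigma_a^{-1}\geq\Sigma_s^{-1}$ to $V$. The second has determinant $\prod_{i\leq k}\lambda_i(s)^{-1}$. By the min-max principle, the first has determinant at most $\prod_{i\leq k}\lambda_i(a)^{-1}$. The eigenvalues of the first form relative to the second are thus at least $1$ and have product at most $2^k$. Hence
\[
  w\cdot\Sigma_a^{-1}w\leq2^n\,w\cdot\Sigma_s^{-1}w,\qquad w\in V .
\]
Write $\zeta=\zeta'+\zeta''$ with $\zeta'\in V$, $\zeta''\perp V$, and take $w=\Sigma_s\zeta'$. Then
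\[
  q_s(\zeta')^2=(\zeta\cdot w)^2\leq q_a(\zeta)\;w\cdot\Sigma_a^{-1}w\leq2^nq_s(\zeta'),
\]
so $q_s(\zeta')\leq2^n$ and $r_s(\zeta')\leq4^nK$. Next, $2^J|\zeta''|^2\leq q_s(\zeta'')\leq q_s(\zeta)$ and $\log\log2^J\geq\frac12\log J$. Thus \eqref{j0} gives $r_s(\zeta'')\leq2b\,q_s(\zeta)^2/\log J$.

Apply \eqref{taylor} to the increment \eqref{incr} over $[a,s]$, and use $r_s(\zeta)\leq8r_s(\zeta')+8r_s(\zeta'')$. We obtain
\[
  q_s(\zeta)\leq1+2\Delta_I(\zeta)+\frac1{12}r_s(\zeta)\leq\frac Q2+\frac{4b}{3\log J}\,q_s(\zeta)^2,\qquad s\in I .
\]
Since $Q<3\log J/(8b)$, this excludes $q_s(\zeta)=Q$. As $q_a(\zeta)<Q$, continuity yields \eqref{step1}.

\medskip
\emph{Step 2. We attach a set of marks to each $\eta\in S$.}
Let $J(I)$ be the least rank of a mark in the interior of $I$, with $J(I)=\infty$ if there is none. A set $P$ of marks is \emph{admissible} for $\eta$ if it contains all low marks and if each of the intervals $I$ into which it divides $[0,1]$ satisfies
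\begin{equation}\label{adm}
  \Delta_I(\eta)\leq\frac{\log J(I)}{64b}.
\end{equation}
The set of all marks is admissible. Choose an admissible set $P(\eta)$ for which $\sum_{s\in P}3^{j(s)}$ is minimal.

Let $s\in P(\eta)$ be high, and let $a<s<a'$ be its neighbours in $P(\eta)\cup\{0,1\}$. Let $\bar a$ be the last mark in $(a,s)$ of rank less than $j(s)$, or $\bar a=a$ if there is none. Define $\bar a'\in(s,a']$ symmetrically. Remove $s$ and insert those of $\bar a,\bar a'$ that differ from $a,a'$. This lowers $\sum3^{j(\cdot)}$, so the new set is not admissible. But \eqref{adm} passes to subintervals, so it must fail for $[\bar a,\bar a']$, where $J=j(s)$. Therefore $\Delta_{[a,a']}(\eta)>\log j(s)/(64b)$. The intervals $[a,a']$ overlap at most twice and $\Delta_{[0,1]}(\eta)\leq L$, whence
\begin{equation}\label{cost}
  \sum_{s\in P(\eta),\ s\text{ high}}\log j(s)\leq128bL .
\end{equation}

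This has two consequences. First, the number of possible sets $P(\eta)$ is at most
\[
  e^{256bL}\sum_{P'}\prod_{s\in P'}j(s)^{-2}\leq e^{256bL}\prod_{j\geq1}(1+j^{-2})^n=Ce^{256bL},
\]
where $P'$ runs through all sets of high marks. Second, counting separately the ranks below and above $\sqrt L$,
\begin{equation}\label{card}
  \#P(\eta)\leq C+n\sqrt L+\frac{256bL}{\log L}.
\end{equation}

\emph{Step 3. Counting.}
Take a maximal subset of $S$ whose points satisfy $q_0(\eta-\eta')>1/(4K)$ pairwise. The ellipsoids $\{q_0(\cdot-\eta)\leq1/(16K)\}$ around these points are disjoint. By \eqref{taylor} and \eqref{sub} they lie in $\{\psi\leq(\sqrt L+1)^2\}$, a set of measure at most $e^{t(\sqrt L+1)^2}\int e^{-t\psi}\,d\eta$. So $S$ is a union of at most $Ce^{t(\sqrt L+1)^2}$ sets which are $0$-small.

Fix $P$ and one of its intervals $I=[a,a']$. Let $U\subset\{\eta\in S:P(\eta)=P\}$ be $a$-small, and let $\zeta$ be the difference of two points of $U$. By \eqref{sub}, \eqref{incr} and \eqref{adm},
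\[
  \Delta_I(\zeta)\leq\min\Big\{4L,\ \frac{\log J(I)}{16b}\Big\}.
\]
Step 1, applied with $J=J(I)$, or with any large $J$ if $J(I)=\infty$, gives $q_{a'}(\zeta)\leq C_1+16L$. Hence $U$ splits into at most $(CL)^{n/2}$ sets which are $a'$-small.

We do this successively for the $\#P+1$ intervals. By \eqref{card}, the number of pieces is multiplied in total by at most $e^{128nbL+o(L)}$, where $o(L)$ is uniform in $\xi$. Summing over $P$, we have covered $S$ by at most $e^{(t+256b+128nb)L+o(L)}\leq Ce^{\gamma L}$ $\xi$-small sets.
\end{proof}

For the lower bound we shall add symmetric jumps where the tilt is weak. For $T\geq0$ put
\begin{equation}\label{m}
  m=m(t,\xi,T):=t\nu_\xi+\mu,\qquad \mu:=T\,\I_{\{t\cosh(\xi\cdot y)\leq T\}}\,\nu .
\end{equation}
Thus $m(t,\xi,0)=t\nu_\xi$. The even part of the density of $m$ with respect to $\nu$ lies between $\max\{t\cosh(\xi\cdot y),T\}$ and $t\cosh(\xi\cdot y)+T$. Therefore
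\begin{equation}\label{comp}
\begin{gathered}
  \psi_m\geq\max\{t\psi_\xi,T\psi\},\qquad r_m\leq tr_\xi+Tr_0,\\
  \max\{tq_\xi,Tq_0\}\leq q_m\leq tq_\xi+Tq_0 .
\end{gathered}
\end{equation}

\begin{corollary}\label{tail}
Let $t_0>t_*$. There are $c,C>0$ such that, for all $m=m(t,\xi,T)$ with $t\geq t_0$ and all $L\geq0$,
\[
  \int_{\{\psi_m\geq L\}}e^{-\psi_m(\eta)}\,d\eta\leq\frac{Ce^{-cL}}{\sqrt{\det\Sigma_m}} .
\]
\end{corollary}

\begin{proof}
Take $\gamma\in(t_*,t_0)$. The set $\{\psi_m\leq\ell\}\subset\{\psi_\xi\leq\ell/t\}$ is a union of at most $Ce^{\gamma\ell/t_0}$ $\xi$-small sets. If $\zeta$ is the difference of two points in one of them, then $q_0(\zeta)\leq q_\xi(\zeta)\leq1/K$. By Lemma~\ref{basic}\,ii), \eqref{comp} and \eqref{sub},
\[
  q_m(\zeta)\leq3t\psi_\xi(\zeta)+3T\psi(\zeta)\leq6\psi_m(\zeta)\leq24\ell .
\]
Hence $|\{\psi_m\leq\ell\}|\leq Ce^{\gamma\ell/t_0}\ell^{n/2}(\det\Sigma_m)^{-1/2}$. The integral in question is at most $\int_L^\infty e^{-\ell}|\{\psi_m\leq\ell\}|\,d\ell$.
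\end{proof}

\section{A two-sided estimate for the transition density}\label{two}

The behaviour of $p_t/g_t$ at spatial infinity is governed by the following non-lattice condition:
\begin{equation}\tag{\bfseries N}\label{N}
  \nu\big\{y:\ \theta\cdot y\neq0,\ \eta\cdot y\notin2\pi\mathbb{Z}\big\}>0
  \qquad\text{for all }\theta,\eta\in\rn\setminus\{0\}.
\end{equation}
Since $\psi>0$ off the origin, \eqref{N} holds if $\nu$ does not charge hyperplanes. This covers the case $n=1$ and all rotationally invariant $\nu$. It also holds if $\nu$ has a non-zero absolutely continuous part.

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A3}, let $t_0>\tau+128(n+2)\beta$, and let $g_t$ be given by \eqref{g}.
\begin{enumerate}
\item[\upshape i)] There is a constant $C$ such that, for all $t\geq t_0$ and $x\in\rn$,
\begin{equation}\label{est}
  C^{-1}g_t(x)\leq p_t(x)\leq Cg_t(x)\qquad\text{and}\qquad\bigg|\frac{p_t(x)}{g_t(x)}-1\bigg|\leq\frac Ct .
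\end{equation}
\item[\upshape ii)] If \eqref{N} holds, then $p_t(x)\sim g_t(x)$ as $t+|x|\to\infty$, $t\geq t_0$.
\item[\upshape iii)] If \eqref{N} fails, there is no $t\geq t_0$ such that $p_t(x)\sim g_t(x)$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

If $\beta=0$, every $t_0>\tau$ is allowed, while for $t<\tau$ there is no bounded density at all. The proof rests on two lemmas, in which the assumptions of the theorem are in force.

\begin{lemma}\label{llt}
Let $m=m(t,\xi,T)$ with $t\geq t_0$. Suppose that $r_m\leq\kappa q_m^2$, and put $L=\inf\{\psi_m(\eta):q_m(\eta)>1/\kappa\}$. Then $|\rho(m)-1|\leq C(\kappa+e^{-cL})$, where $c,C$ depend only on $\nu$ and $t_0$.
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
  \rho(m)-1=(2\pi)^{-n/2}\sqrt{\det\Sigma_m}\int\big(e^{-\psi_m}\cos\phi-e^{-q_m/2}\big)\,d\eta,
\]
where $\phi(\eta)=\int(\sin(\eta\cdot y)-\eta\cdot y)\,m(dy)$. The Cauchy--Schwarz inequality gives $\phi^2\leq q_mr_m/36\leq\kappa q_m^3/36$. On $\{q_m\leq1/\kappa\}$ we have $\psi_m\geq q_m/4$, and by \eqref{taylor} the integrand is at most $\kappa(q_m^2+q_m^3)e^{-q_m/4}$ in modulus. On the complement, use $e^{-q_m/2}\leq\kappa q_me^{-q_m/2}$ and Corollary~\ref{tail}.
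\end{proof}

\begin{lemma}\label{seq}
Let $m_k=m(t_k,\xi_k,T_k)$, where $(t_k)$ is a bounded sequence in $[t_0,\infty)$. If $\inf_{|\eta|\geq\delta}\psi_{m_k}(\eta)\to\infty$ for every $\delta>0$, then $\rho(m_k)\to1$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $q_{m_k}(u)\to\infty$ uniformly for $|u|=1$. By Lemma~\ref{basic}\,i) and \eqref{comp},
\[
  r_{m_k}(u)\leq\frac{\eps}{t_0}\,q_{m_k}(u)^2+t_kC_\eps+Cq_{m_k}(u).
\]
Hence $\kappa_k:=\sup_{|u|=1}r_{m_k}(u)/q_{m_k}(u)^2\to0$.

It remains to see that the corresponding numbers $L_k$ of Lemma~\ref{llt} tend to infinity. If not, there are, along a subsequence, points $\eta_k$ with $q_{m_k}(\eta_k)\to\infty$ and $\psi_{m_k}(\eta_k)$ bounded. Then $\eta_k\to0$ by hypothesis. Now \eqref{comp} and Lemma~\ref{basic}\,ii), iii) show that $T_kq_0(\eta_k)$ and $t_kq_{\xi_k}(\eta_k)$ are bounded. So $q_{m_k}(\eta_k)$ is bounded, a contradiction.
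\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The relative error and the upper bound.}
Apply Lemma~\ref{llt} to $m=t\nu_\xi$ with $\kappa=K/t$. Here $\{q_m>1/\kappa\}=\{q_\xi>1/K\}$, so $L\geq ct$ by Lemma~\ref{basic}\,ii). In view of \eqref{ratio}, this proves the last two inequalities in \eqref{est}. It also proves the first one for $t$ larger than some $t_1\geq t_0$.

\medskip
\emph{The lower bound for $t\in[t_0,t_1]$.}
Put $d_\xi=(\det\Sigma_\xi)^{-1/2}$. We must show that $f_{t\nu_\xi}(0)\geq cd_\xi$. We first add jumps so that the local limit theorem applies, and then remove them.

Since $\psi_m\geq T\psi$, Lemma~\ref{seq} provides a $T>0$ such that $m=t\nu_\xi+\mu$ from \eqref{m} satisfies $\rho(m)\geq\frac12$ for all $\xi$ and all $t\in[t_0,t_1]$. As $\Sigma_m\leq(t_1+T)\Sigma_\xi$, we get $f_m(0)\geq2c_1d_\xi$ with some $c_1>0$.

Let $\mu_\eps=\I_{\{|y|>\eps\}}\mu$ and $m_\eps=t\nu_\xi+\mu_\eps$. Because $\mu$ is symmetric,
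\[
  |f_m(0)-f_{m_\eps}(0)|\leq\int e^{-t\psi_\xi(\eta)}\min\bigg\{1,\ T|\eta|^2\int_{|y|\leq\eps}|y|^2\,\nu(dy)\bigg\}\,d\eta .
\]
By Corollary~\ref{tail}, the set $\{t\psi_\xi\geq L\}$ contributes at most $Ce^{-cL}d_\xi$. Its complement lies in the bounded set $\{t_0\psi\leq L\}$, so it contributes at most $C_Ld_\xi\int_{|y|\leq\eps}|y|^2\,\nu(dy)$. Choosing first $L$ and then $\eps$, independently of $\xi$ and $t$, we obtain
\begin{equation}\label{meps}
  f_{m_\eps}(0)\geq c_1d_\xi .
\end{equation}
The mass $M$ of $\mu_\eps$ is at most $T\nu\{|y|>\eps\}$. If $M=0$ we are done, so let $M>0$.

Fix $t'\in(t_*,t_0)$. We have $e^{\xi\cdot y}\geq t_0/(2T)$ for $\mu$-almost all $y$. Hence
\[
  t\nu_\xi=m'+a\mu_\eps\qquad\text{with}\quad m'\geq t'\nu_\xi,\quad a:=\frac{(t_0-t')t_0}{2T^2}.
\]
Corollary~\ref{tail}, with $t'$ in place of $t_0$, gives $f_{m'}\leq Cd_\xi$. Thus $h_k:=f_{m'}*(\mu_\eps/M)^{*k}(0)$ lies in $[0,Cd_\xi]$. Writing $\pi_k(z)=e^{-z}z^k/k!$, and using the symmetry of $\mu_\eps$, we have
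\[
  f_{t\nu_\xi}(0)=\sum_{k\geq0}\pi_k(aM)\,h_k,\qquad f_{m_\eps}(0)=\sum_{k\geq0}\pi_k(aM+M)\,h_k .
\]
By the Cauchy--Schwarz inequality,
\[
  f_{m_\eps}(0)^2\leq f_{t\nu_\xi}(0)\cdot Cd_\xi\sum_{k\geq0}\frac{\pi_k(aM+M)^2}{\pi_k(aM)}=Ce^{M/a}\,d_\xi\,f_{t\nu_\xi}(0).
\]
Together with \eqref{meps}, this completes the proof of i).

\medskip
\emph{Proof of {\upshape ii)}.}
By i) it suffices to consider bounded $t_k$ and $|x_k|\to\infty$. The saddle points then satisfy $|\xi_k|\to\infty$, and we check the hypothesis of Lemma~\ref{seq} with $T_k=0$. Suppose that $|\eta_k|\geq\delta$ and that $\psi_{\xi_k}(\eta_k)$ is bounded along a subsequence. Since $\psi_{\xi_k}\geq\psi$, the points $\eta_k$ are bounded. We may therefore assume that $\eta_k\to\eta\neq0$ and $\xi_k/|\xi_k|\to\theta$. On the set in \eqref{N} we have $(1-\cos(\eta_k\cdot y))\cosh(\xi_k\cdot y)\to\infty$. By Fatou's lemma $\psi_{\xi_k}(\eta_k)\to\infty$, a contradiction.

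\medskip
\emph{Proof of {\upshape iii)}.}
Let \eqref{N} fail for $\theta$ and $\eta_0$. Suppose that $p_t(x)\sim g_t(x)$ as $|x|\to\infty$ for some $t\geq t_0$. Replacing $\nu$ by $t\nu$, we may take $t=1$.

Write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to $\theta^\perp$. Let $V\neq\{0\}$ be the linear span of the support of $\nu''$, let $W=V^\perp$, and decompose vectors as $h=h_V+h_W$. The smallest eigenvalue of the form
\[
  v\cdot A_sv=\int(v\cdot y)^2\cosh(s\theta\cdot y)\,\nu''(dy),\qquad v\in V,
\]
tends to infinity as $s\to\infty$, by Fatou's lemma. Let $B_s$ act as $A_s^{-1/2}$ on $V$ and as the identity on $W$. Let $Y_s$ have density $f_{\nu_{s\theta}}$. Then $Z_s=B_sY_s$ has the log-Laplace transform
\[
  \Lambda_s(h)=\int\big(e^{B_sh\cdot y}-1-B_sh\cdot y\big)e^{s\theta\cdot y}\,\nu(dy).
\]

We claim that
\begin{equation}\label{lim}
  \Lambda_s(h)\to\Lambda_\infty(h):=\Lambda(h_W)+\tfrac12|h_V|^2,\qquad h\in\rn .
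\end{equation}
Since $v:=B_sh_V\to0$, splitting $\nu=\nu'+\nu''$ gives $\Lambda_s(h)=\Lambda(h_W)+\Lambda_s(h_V)+o(1)$. Further,
\[
  \Lambda_s(h_V)=\int_0^1(1-\sigma)F(\sigma)\,d\sigma,\qquad F(\sigma):=q_{s\theta+\sigma v}(v),
\]
and $F(0)\to|h_V|^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{basic}\,i), $|F'|^2\leq F\,(\eps F^2+C_\eps|v|^4)$ for every $\eps>0$. Hence $F\to|h_V|^2$ uniformly on $[0,1]$, and \eqref{lim} follows.

Thus $Z_s$ converges in law to a vector $Z$ with log-Laplace transform $\Lambda_\infty$. The entire functions $e^{\Lambda_s}$ are locally uniformly bounded, so by Vitali's theorem \eqref{lim} holds locally uniformly with all derivatives. For $s\leq\infty$ put
\[
  G_s(z)=\det\big(2\pi\Lambda_s''(h)\big)^{-1/2}e^{\Lambda_s(h)-h\cdot z},\qquad\text{where}\quad\nabla\Lambda_s(h)=z .
\]
Since $\Lambda_\infty''\geq cI$, the points $h$ stay bounded for bounded $z$ and large $s$, and $G_s\to G_\infty$ locally uniformly. By \eqref{tilt}, the density of $Z_s$ at $z$ equals
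\[
  G_s(z)\,\frac{p_1(y)}{g_1(y)},\qquad y=\nabla\Lambda(s\theta+B_sh),
\]
and here $|y|\to\infty$. So these densities converge locally uniformly to $G_\infty$. Consequently $G_\infty$ is the density of $Z$, and by Scheff\'e's lemma the convergence also holds in $L_1$.

\emph{Case 1: $W\neq\{0\}$.} The characteristic function of $Z$ is $e^{-\psi(h_W)-|h_V|^2/2}$. For $h_W\neq0$ it is strictly larger than $e^{-h\cdot\Lambda_\infty''(0)h/2}$. Fourier inversion gives $G_\infty(0)>\det(2\pi\Lambda_\infty''(0))^{-1/2}$, contrary to the definition of $G_\infty$.

\emph{Case 2: $W=\{0\}$.} Now $|B_s^{-1}\eta_0|\to\infty$. The convergence in $L_1$ and the Riemann--Lebesgue lemma give
\[
  e^{-\psi_{s\theta}(\eta_0)}=\big|\Ee\exp(iB_s^{-1}\eta_0\cdot Z_s)\big|\to0 .
\]
But $\psi_{s\theta}(\eta_0)=\psi(\eta_0)$ for all $s$, because \eqref{N} fails for $\theta$ and $\eta_0$. This is again a contradiction.
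\end{proof}

For rotationally invariant processes the determinant can be evaluated. The next statement applies to the truncated stable process, and more generally to the processes of \cite[Corollary 8]{KS} that have bounded densities.

\begin{corollary}\label{bdd}
Let $\nu$ have bounded support and satisfy \eqref{A2}. Then Theorem~\ref{main} holds for every $t_0>\tau$. If, in addition, $\nu$ is rotationally invariant, then
\[
  p_t(x)\asymp\frac1{\sqrt{t+|x|}}\bigg(\frac{\log(1+|x|/t)}{|x|}\bigg)^{(n-1)/2}e^{-D_t^2(x)},\qquad t\geq t_0,\ x\neq0 .
\]
\end{corollary}

\begin{proof}
If the jumps are bounded by $R$, then $r_\xi(u)\leq R^2q_\xi(u)$ for $|u|=1$, so $\beta=0$. In the invariant case $\Lambda(\xi)=\varphi(s)$ with $s=|\xi|$. At the saddle point, $t\varphi'(s)=|x|$ and $\det(t\Sigma_\xi)=t\varphi''(s)(|x|/s)^{n-1}$.

Choose $a>0$ with $\nu\{|y_1|>2a\}>0$. From $\varphi'(s)=\int y_1\sinh(sy_1)\,\nu(dy)$ we get $c\sinh(2as)\leq\varphi'(s)\leq C\sinh(Rs)$. Hence $s\asymp\log(1+|x|/t)$. Moreover,
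\[
  \varphi''(s)\leq\varphi''(0)+R\varphi'(s),\qquad
  \varphi'(s)\leq se^{as}\varphi''(0)+\varphi''(s)/a\leq C\varphi''(s),
\]
the last step because $\varphi''(s)\geq ce^{2as}$. So $t\varphi''(s)\asymp t+|x|$.
\end{proof}

\begin{example}
In i) and ii) the jumps may be unbounded. We show that $r_\xi(u)\leq Cq_\xi(u)^{2-\delta}$ for $|u|=1$ and some $\delta>0$, so that $\beta=0$.
\begin{enumerate}
\item[i)] \emph{No regularity.} Assume that $\int_{|y|\geq1}e^{A|y|\log|y|}\,\nu(dy)<\infty$ for all $A>0$, and that $\nu$ is not carried by the union of two hyperplanes. By compactness there is $a>0$ with $\int_{|\theta\cdot y|>a}(u\cdot y)^2\,\nu(dy)\geq a$ for all unit vectors $u,\theta$. Thus $q_\xi(u)\geq ce^{a|\xi|}$. Splitting the integral at $|y|=e^{a|\xi|/4}$, we get
\[
  r_\xi(u)\leq e^{a|\xi|/2}q_\xi(u)+\int_{|y|\geq1}|y|^4e^{(4/a)|y|\log|y|}\,\nu(dy)\leq Cq_\xi(u)^{3/2}.
\]

\item[ii)] \emph{Log-concave tails.} Assume that on $\{|y|>R\}$ the measure $\nu$ has a density comparable with $e^{-U}$, where $U:\rn\to\real$ is even and convex and $U(y)/|y|\to\infty$. Put $F(y)=e^{\xi\cdot y-U(y)}$ and $M=\int F\,dy$. Integrating over a ball of radius $R$ centred at $3R\xi/|\xi|$ shows that $M$ and $q_\xi(u)$ are at least $ce^{R|\xi|}$. In particular, $\int(u\cdot y)^2F\,dy\leq Cq_\xi(u)$. For a log-concave probability measure, the fourth moment of a linear functional is at most a constant times the square of its second moment, see \cite[Appendix III]{MS}. Hence
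\[
  r_\xi(u)\leq R^2q_\xi(u)+Cq_\xi(u)^2/M .
\]
Let $c_2=\min_{|y|\leq1}e^{-U(y)}$. The convex set $\{F\geq c_2/e\}$ contains half of the unit ball and has volume at most $CM$, so it lies in $\{|y|\leq CM\}$. By log-concavity, $F(y)\leq F(0)e^{-c|y|/M}$ for $|y|>CM$. Therefore $q_\xi(u)\leq CM^{n+2}$, and $\delta=1/(n+2)$ works.

This covers the tails $e^{-|y|^\alpha}$ with $\alpha>1$. It also covers $e^{-|y|\log|y|}$ and $e^{-|y|\log\log|y|}$, which violate the growth restriction of \cite{KK}.

\item[iii)] \emph{Failure of \eqref{N}.} Let $n=2$, and let $\nu$ be the sum of truncated stable L\'evy measures on the two axes, with or without additional atoms at $\pm(1,1)$. Then $\tau=\beta=0$, and \eqref{N} fails for $\theta=(1,0)$, $\eta=(0,2\pi)$. So \eqref{est} holds for every $t_0>0$, but the one-dimensional asymptotic formula of \cite{KK} does not extend to these processes.
\end{enumerate}
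\end{example}

\section{Sharpness of the assumptions}\label{sharp}

In the two constructions below $n=1$. We write $q_\xi=\Lambda''(\xi)$ and $r_\xi=\Lambda^{(4)}(\xi)$. Both L\'evy measures dominate $\nu^0(dy)=|y|^{-2}\I_{\{|y|\leq1\}}\,dy$, so $\tau=0$ and all densities are smooth.

\begin{theorem}\label{opt}
There is an absolute constant $c_0>0$ with the following property. Let $\omega\geq1$ be non-decreasing and unbounded, with $\omega(R)\leq\log\log R$ for large $R$. Then there is a symmetric L\'evy measure on $\real$ satisfying \eqref{A1} and $\tau=0$ such that
\[
  r_\xi\leq\frac{q_\xi^2}{c_0\,\omega(q_\xi)}\quad\text{for large }|\xi|,
\]
and
\[
  \sup_x\frac{p_t(x)}{g_t(x)}=\infty\qquad\text{whenever}\quad 0<t<c_0\liminf_{R\to\infty}\frac{\log\log R}{\omega(R)} .
\]
\end{theorem}

If $\omega(R)=o(\log\log R)$, the upper bound thus fails for every $t$. Taking $\omega=\log\log$ and multiplying $\nu$ by a constant, we get for each $b>0$ a process with $\beta\leq b$ for which it fails when $t<c_0^2b$. So the threshold in Theorem~\ref{main} also has the right order in $\beta$.

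\begin{proof}
\emph{Construction.} Start from $\nu^0$ and $\xi_0=0$. Suppose that $\nu^{k-1}$ has been defined and is supported in $[-a,a]$, $a\geq1$. Let $\tilde q_\xi$ be its tilted second moment. For a large integer $J=J_k$ put $\omega_k=\omega(2^{8J})$, define $\xi_k>0$ by $\tilde q_{\xi_k}=\omega_k4^J$, and set
\[
  \nu^k=\nu^{k-1}+\omega_k\sum_{j=J}^{2J}e^{-\xi_k2^j}\big(\delta_{2^j}+\delta_{-2^j}\big).
\]
We take $J$ so large that
\[
  \xi_k\geq\xi_{k-1}+2,\qquad 2^J\geq2a,\qquad e^{-a}4^J\geq a^4,\qquad 2\omega_k\sum_{j\geq J}16^je^{-2^j}\leq2^{-k}.
\]
Let $\nu$ be the increasing limit of the measures $\nu^k$.

\medskip
\emph{The moment bound.} Let $\xi\in[\xi_k-1,\xi_{k+1}-1]$ and $d=\xi_k-\xi$. The blocks after the $k$th contribute at most $1$ to $q_\xi$ and to $r_\xi$; in particular \eqref{A1} holds. We have
\begin{equation}\label{qlow}
  q_\xi\geq\tilde q_\xi\geq e^{-a\max\{d,0\}}\omega_k4^J\geq a^4 .
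\end{equation}
So $\nu^{k-1}$ contributes at most $a^2q_\xi\leq q_\xi^{3/2}$ to $r_\xi$. The $k$th block contributes $r'=\sum_j16^jw_j$, where $\omega_ke^{-d2^j}\leq w_j\leq2\omega_ke^{-d2^j}$.

If $d\leq2^{-J}$, let $i$ be the largest $j\in[J,2J]$ with $d2^j\leq1$. Then $r'\leq C16^iw_i$, $q_\xi\geq4^iw_i$ and $w_i\geq\omega_k/e$. If $d>2^{-J}$, then $r'\leq C\omega_k16^Je^{-d2^J}\leq C\omega_k16^Je^{-2ad}$, and we use \eqref{qlow}. In both cases $r'\leq Cq_\xi^2/\omega_k$ with an absolute constant $C$.

If $q_\xi\leq2^{8J}$, then $\omega_k\geq\omega(q_\xi)$. Otherwise $r'\leq2^{4J}q_\xi\leq q_\xi^{3/2}$. This proves the bound for $r_\xi$.

\medskip
\emph{Many peaks of the Fourier transform.} Let $\eta_i=2\pi2^{-i}$, $J\leq i\leq2J$. The atoms $\pm2^j$ of the $k$th block with $j\geq i$ do not contribute to $\psi_{\xi_k}(\eta_i)$. Hence
\[
  \psi_{\xi_k}(\eta_i)\leq\tfrac12\eta_i^2\big(\omega_k4^J+1\big)+\omega_k\sum_{j<i}\big(2\pi2^{j-i}\big)^2\leq C\omega_k .
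\]
Since $q_{\xi_k}\geq2^{4J}$, the intervals $[\eta_i,\eta_i+q_{\xi_k}^{-1/2}]$ are disjoint. On each of them $\psi_{\xi_k}\leq C\omega_k$, by \eqref{taylor} and \eqref{sub}. Thus
\begin{equation}\label{peaks}
  \sqrt{q_{\xi_k}}\int e^{-2t\psi_{\xi_k}(\eta)}\,d\eta\geq J_ke^{-Ct\omega_k},
\end{equation}
again with an absolute constant. As $\log J_k\sim\log\log2^{8J_k}$, the right-hand side tends to infinity in the stated range of $t$, provided that $c_0$ is small.

\medskip
\emph{Conclusion.} Suppose that $p_t\leq Cg_t$ for such a $t$, and put $F(s)=q_s^{-1/2}$. By \eqref{tilt}, for all $s\in\real$,
\[
  f_{t\nu_\xi}\big(t\Lambda'(s)-t\Lambda'(\xi)\big)\leq CF(s)e^{-tB(s)},\qquad B(s):=\int_s^\xi(\xi-v)F(v)^{-2}\,dv\geq0 .
\]
There is $s_0>0$ such that $|F'(s)|\leq\sqrt{r_s}/q_s\leq\sqrt t$ for $s\geq s_0$. Let $\xi\geq s_0$. For $s_0\leq s\leq\xi$ we obtain
\[
  tB(s)\geq\int_s^\xi\frac{F(v)-F(\xi)}{F(v)^2}\,|F'(v)|\,dv\geq\log\frac{F(s)}{F(\xi)}-1 .
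\]
For $s\geq\xi$ we have $F(s)\leq F(\xi)$. For $s\leq s_0$ we have $B(s)\geq B(s_0)$ and $F(s)\leq CF(s_0)$. Altogether $f_{t\nu_\xi}\leq CF(\xi)$. Plancherel's theorem now gives
\[
  \int e^{-2t\psi_\xi}\,d\eta=2\pi\int f_{t\nu_\xi}^2\,dy\leq Cq_\xi^{-1/2},
\]
which contradicts \eqref{peaks}.
\end{proof}

\begin{example}
Under \eqref{A1} and \eqref{A2} alone there is no lower bound of the form $p_t(x)\geq ce^{-CD_t^2(x)}$. Let $\nu$ be the limit of $\nu^k=\nu^{k-1}+e^{-ka_k}(\delta_{a_k}+\delta_{-a_k})$. Here $a_0=1$ and $a_k\geq\max\{2a_{k-1},\Lambda_{k-1}(k^2)\}$, where $\Lambda_{k-1}$ and $p_t^{k-1}$ refer to $\nu^{k-1}$. Clearly \eqref{A1} holds.

Fix $t>0$ and put $x_k=a_k/k$. Since $\Lambda(\xi)\geq e^{(\xi-k)a_k}-1$, we have $D_t^2(x_k)\leq a_k+C_t$. A jump of size at least $a_k$ occurs before time $t$ with probability at most $4te^{-ka_k}$. Applying \eqref{KS} to $\nu^{k-1}$, with the supremum tested at $k^2$, we get
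\[
  p_t(x_k)\leq p_t^{k-1}(0)\big(e^{t\Lambda_{k-1}(k^2)-k^2x_k}+4te^{-ka_k}\big)\leq(1+4t)\,p_t^0(0)\,e^{-(k-t)a_k}.
\]
Hence $-\log p_t(x_k)/D_t^2(x_k)\to\infty$ for every $t>0$.
\end{example}

\begin{remark}
The constants in \eqref{est} cannot be uniform as $t\to0$, in any dimension and for any process considered here. Indeed, $\psi(\eta)=o(|\eta|^2)$ as $|\eta|\to\infty$, so by Fatou's lemma
\[
  \frac{p_t(0)}{g_t(0)}=c\int e^{-t\psi(\eta/\sqrt t)}\,d\eta\to\infty\qquad\text{as } t\to0 .
\]
Theorem~\ref{opt} shows that \eqref{A3} is optimal among conditions that bound $r_\xi$ by a function of $q_\xi$. We do not claim that it is necessary for an individual process, and the factor $128(n+2)$ has not been optimized.
\end{remark}

\end{document}
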